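\documentclass[runningheads]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\ZG}{\mathbb{Z}\langle\Gamma\rangle}

\begin{document}

\title{Deciding Equivalence of Deterministic Finite Automata with
  Translucent Letters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Equivalence of Automata with Translucent Letters}
\institute{}

\maketitle

\begin{abstract}
  A finite automaton with translucent letters repeatedly deletes the
  leftmost input letter that is visible in its current state.  We show
  that language equivalence is decidable for deterministic automata of
  this kind.  Previously this was known under a bound on the number of
  jumps in a computation.  Over each fixed alphabet the problem is in
  polynomial time, and inequivalent automata differ on a word whose
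  length is linear in the number of states.  More generally, we decide
  multiplicity equivalence of nondeterministic automata that traverse
  several sorted lists and compare the keys under their heads.  The
  proof evaluates automata on products of commutators in place of
  words.  Most runs then cancel, and those that remain can be counted
  by a multitape automaton.
\end{abstract}

\section{Introduction}
Finite automata with translucent letters were introduced by Nagy and
Otto~\cite{NagyO11} in 2011.  Each state of such an automaton comes
with a set of letters that it cannot see.  In one step the automaton
finds the leftmost letter that it can see, deletes it, and changes
state.  The deterministic model already accepts languages that are not
context-free, such as the set of words with equally many $a$'s, $b$'s
and $c$'s.  Mr\'az and Otto~\cite{MrazO24} introduced a strictly more
expressive deterministic model, the \emph{repetitive} automaton, which
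may carry on in a new state when all remaining letters are invisible.

The equivalence problem asks whether two given automata accept the
same language.  The nondeterministic model accepts all rational trace
languages~\cite{NagyO11} and inherits undecidability of equivalence
from them.  For the deterministic model, Fazekas, Mitrana, P\u{a}un
and P\u{a}un~\cite{FazekasMPP25} proved decidability for automata of
constant jump complexity, that is, with a bound on the number of steps
that pass over translucent letters.  To our knowledge the general
deterministic case has remained open.

An automaton with translucent letters can be regarded as having one
head for each letter, which visits the occurrences of that letter from
left to right.  It thus resembles a multitape automaton in the sense
of Rabin and Scott~\cite{RabinS59}.  Harju and
Karhum\"aki~\cite{HarjuK91} used linear algebra over a division ring
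to decide \emph{multiplicity equivalence} of multitape automata, in
which the numbers of accepting runs are compared on every input.  For
a fixed number of tapes, Worrell~\cite{Worrell13} placed this problem
in randomised polynomial time by means of generic matrices, and
Arvind, Chatterjee and Mukhopadhyay~\cite{ArvindCM24} placed it in
deterministic polynomial time.

These results concern independent tapes.  An automaton with
translucent letters also learns which of its heads comes first in the
input word.  Its heads may be arbitrarily far apart, two automata may
compare quite different pairs of positions, and the outcomes of these
comparisons are tied together by transitivity.  None of this
information is present in the projections of the input onto the
individual letters.

In this paper we prove that equivalence of deterministic automata with
translucent letters is decidable, including the repetitive case
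(Theorem~\ref{thm:translucent}).  We work with a more general model,
which we call a \emph{merge automaton}.  It makes one pass over each
of $k$ sorted lists and chooses which head to advance by comparing the
current keys, as do the usual procedures for merging or intersecting
lists.  Our main result (Theorem~\ref{thm:main}) is that multiplicity
equivalence of merge automata is decidable, in polynomial time for
each fixed $k$.

The proof is a reduction to the multitape case through a linear change
of coordinates.  The multiplicity function of an automaton extends
linearly from words to polynomials, so it may be tested on any
spanning set.  We use products of iterated commutators, indexed by
heaps in the sense of Cartier, Foata and
Viennot~\cite{CartierF69,Viennot86}.  On such a product, all runs that
leave a factor partly read, with no head on it, cancel.  In the other
runs at most $k$ factors are in progress at any time.  This allows a
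multitape automaton, given only the $k$ projections of the heap, to
supply the outcome of every comparison.

\section{Heaps of Commutators}
\label{sec:heaps}

\subsection{Sorted Lists and Primitive Polynomials}
Let $K=\{1,\ldots,k\}$ and let $\Sigma$ be the disjoint union of
non-empty finite alphabets $\Sigma_1,\ldots,\Sigma_k$.  An
\emph{event} is a non-empty subset of $\Sigma$ with at most one letter
from each $\Sigma_i$.  Write $\Gamma$ for the set of events.

An \emph{item} of a word $w\in\Gamma^*$ is an occurrence of a letter
in one of its events.  The \emph{size} of $w$ is its number of items.
The items with letters in $\Sigma_i$, taken from left to right, form
\emph{list $i$}.  Thus a word describes $k$ strictly increasing lists
of labelled keys, up to order isomorphism, with equal keys forming an
event.  Given a set $Z$ of items, $w|Z$ is the word obtained by
deleting all other items and dropping the events that become empty.
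For $I\subseteq K$ we write $w|I$ for the restriction to the items of
the lists in $I$.

A word is \emph{multilinear} if each list has at most one item.  Its
\emph{support} is the set of indices of its non-empty lists.  We say
that $I\subseteq K$ \emph{splits} $J\subseteq K$ if both $J\cap I$ and
$J\setminus I$ are non-empty.

Let $\ZG$ be the ring of integer linear combinations of words over
$\Gamma$.  Each $I\subseteq K$ determines a ring homomorphism
\[ \Delta_I:\ZG\longrightarrow\ZG\otimes\ZG, \qquad
   \Delta_I(w)=(w|I)\otimes(w|(K\setminus I)) \, . \]
Suppose that $p\neq 0$ is a combination of multilinear words, all with
the same non-empty support, denoted $\supp p$.  We call $p$
\emph{primitive} if $\Delta_I(p)=0$ for every $I$ that splits
$\supp p$.

For an event $\gamma$, define
\begin{gather}
 e_\gamma=\sum (-1)^{r-1}\,\gamma_1\gamma_2\cdots\gamma_r \, ,
\label{eq:dynkin}
\end{gather}
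where the sum is over all ordered partitions
$(\gamma_1,\ldots,\gamma_r)$ of $\gamma$ into non-empty sets such that
$\gamma_1$ contains the letter of $\gamma$ with least list index.  Let
$\mathcal{B}$ be the smallest set of polynomials that contains every
$e_\gamma$ and that contains $[p,q]=pq-qp$ whenever it contains
polynomials $p$ and $q$ with disjoint supports.  We call the elements
of $\mathcal{B}$ \emph{blocks}.

All monomials of a block are multilinear and use the same set of
letters.  Their coefficients are $\pm1$, since no two terms coincide
when a commutator $[p,q]$ as above is expanded.  A block is specified
by a set of letters, an ordered partition of that set, and a
bracketing.  Hence $|\mathcal{B}|\leq 2^{O(k\log k)}|\Sigma|^k$.

The next fact belongs to the theory of primitive elements in the Hopf
monoid of set compositions; see~\cite{AguiarM13}.  We include a direct
proof.

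\begin{proposition}
Every block is primitive.
\label{prop:primitive}
\end{proposition}
\begin{proof}
Consider $e_\gamma$ and a set $I$ that splits its support.  By
symmetry we may assume that $I$ contains the least index in the
support.  Fix ordered partitions $u$ of $\gamma|I$ and $v$ of
$\gamma|(K\setminus I)$, with $s\geq1$ and $t\geq1$ parts
respectively.  The ordered partitions of $\gamma$ that $\Delta_I$ maps
to $u\otimes v$ correspond to the lattice paths from $(0,0)$ to
$(s,t)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$.  Let $D(s,t)$ be the
sum of $(-1)^r$ over these paths, where $r$ is the number of steps.
Then $D(s,t)=(-1)^{s+t}$: this is clear if $s=0$ or $t=0$, and in
general it follows from
\[ D(s,t)=-D(s-1,t)-D(s,t-1)-D(s-1,t-1) \, . \]
If the letter of least index is not in the first part of $u$ then none
of these partitions occurs in (\ref{eq:dynkin}).  Otherwise a
partition occurs precisely when its path does not start with $(0,1)$.
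In that case the coefficient of $u\otimes v$ in $\Delta_I(e_\gamma)$
is $D(s-1,t)+D(s-1,t-1)=0$.

Now let $p$ and $q$ be primitive with disjoint supports, and let $I$
split the union of these supports.  If $I$ splits one of them then
$\Delta_I(p)=0$ or $\Delta_I(q)=0$.  Otherwise, after exchanging $p$
and $q$ if necessary, $\Delta_I(p)=p\otimes1$ and
$\Delta_I(q)=1\otimes q$.  In both cases the two images commute, so
$\Delta_I([p,q])=0$.  \qed
\end{proof}

\subsection{A Spanning Set}
A \emph{preheap} $H$ consists of a finite set of \emph{nodes}, a block
$p_x$ for each node $x$, and a linear order on each of the sets
\[ H_i=\{x : i\in\supp p_x\} \, , \qquad i\in K \, . \]
It is a \emph{heap} if the union of these $k$ strict orders is
acyclic.  In that case we write $\leq$ for the partial order that they
generate.  We identify isomorphic heaps.  The \emph{size} of $H$ is
$|H_1|+\cdots+|H_k|$.

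Let $\pi(H)\in(\mathcal{B}^*)^k$ be the tuple whose $i$-th component
lists the blocks $p_x$, $x\in H_i$, in order.  Here blocks are treated
as letters.  The map $\pi$ is injective on heaps; this is the
projection lemma of trace theory~\cite{DiekertR95}.  Indeed the nodes
with a given block $p$ form a chain, and the $r$-th of them accounts
for the $r$-th occurrence of $p$ in every component indexed by
$\supp p$.

We single out one linear extension of each heap by using vector
clocks~\cite{Fidge88,Mattern89}.  The \emph{clock} of a node $x$ is
the vector $c(x)\in\mathbb{N}^k$ given by
\[ c_j(x)=|\{y\in H_j : y\leq x\}| \, . \]
If $x\leq y$ then $c(x)\leq c(y)$ in every coordinate.  Conversely, if
$x\in H_j$ and $c_j(x)\leq c_j(y)$ then $x\leq y$.  So distinct nodes
have distinct clocks, and the lexicographic order on clocks is a
linear extension of $\leq$.  Define
\[ P_H=p_{x_1}p_{x_2}\cdots p_{x_r}\in\ZG \, , \]
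where $x_1,\ldots,x_r$ are the nodes of $H$ in this order.

\begin{proposition}
Every word of size $m$ is an integer linear combination of polynomials
$P_H$ with $H$ a heap of size $m$.
\label{prop:span}
\end{proposition}
\begin{proof}
By (\ref{eq:dynkin}), $\gamma-e_\gamma$ is a combination of products
of smaller events.  Hence, by induction, every event is a combination
of products of blocks, and then so is every word.  This rewriting
preserves size.

It remains to treat a product $p_1\cdots p_r$ of blocks.  We use
induction on $r$, following the straightening argument from the
Poincar\'e--Birkhoff--Witt theorem.  Let $H$ be the heap with nodes
$1,\ldots,r$, blocks $p_1,\ldots,p_r$, and the natural order on each
$H_i$.  Any two linear extensions of a finite partial order are
connected by exchanges of adjacent incomparable elements.
Incomparable nodes of $H$ carry blocks $p$ and $q$ with disjoint
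supports, so that $pq=qp+[p,q]$ and $[p,q]$ is a block.  Thus
$p_1\cdots p_r-P_H$ is a combination of products of $r-1$ blocks, all
of the same size as $H$.  \qed
\end{proof}

For example, let $\Sigma_1=\{a\}$ and $\Sigma_2=\{b\}$, and write
singleton events as letters.  The blocks are $a$, $b$, $\pm(ab-ba)$
and $\{a,b\}-ab$.  The polynomials $P_H$ are the products in which
words $b^ja^i$, $i,j\geq0$, alternate with blocks of support
$\{1,2\}$.

\subsection{A Local Description of Clocks}
A finite automaton cannot store clocks.  However we will only need to
compare them, and the outcomes of the comparisons are determined by
order constraints between neighbouring nodes.

Adjoin a new element $\bot$ to a preheap $H$.  For $x\in H_i$, let
$x^i$ be the predecessor of $x$ in $H_i$, or $\bot$ if there is none.
A \emph{pattern} for a block $p$ is a set $T\subseteq\supp p\times K$
whose projection to the second coordinate is $K\setminus\supp p$.
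Suppose that each node $x$ is given a pattern $T_x$ for $p_x$.  A map
$d:H\cup\{\bot\}\to\mathbb{Q}^k$ \emph{satisfies} these patterns if,
for all $i,j\in K$ and $x\in H_i$,
\begin{gather}
 d_j(x)=d_j(x^i) \ \mbox{ if $(i,j)\in T_x$}, \qquad
 d_j(x)>d_j(x^i) \ \mbox{ otherwise.}
\label{eq:local}
\end{gather}

Let $H$ be a heap and put $c(\bot)=0$.  The nodes strictly below $x$
are those that lie at or below some $x^i$.  Therefore $c_j(x)$ equals
$\max_i c_j(x^i)+1$ if $x\in H_j$ and equals $\max_i c_j(x^i)$
otherwise, where $i$ ranges over $\supp p_x$.  It follows that $c$
satisfies exactly one family of patterns, which we call the
\emph{clock patterns} of $H$.

\begin{proposition}
Let $H$ be a preheap and let $d$ satisfy a family of patterns $(T_x)$.
Then $H$ is a heap, and for all $j\in K$ and $x,y\in H\cup\{\bot\}$ we
have $d_j(x)\leq d_j(y)$ if and only if $c_j(x)\leq c_j(y)$.  In
particular the $T_x$ are the clock patterns of $H$.
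\label{prop:clock}
\end{proposition}
\begin{proof}
By (\ref{eq:local}) we have $d(x)\geq d(x^i)$ in every coordinate,
with strict inequality in coordinate $i$.  The sum of the coordinates
of $d$ thus increases strictly along each $H_i$, so $H$ is a heap.

Fix $j$.  Let $z_1,z_2,\ldots$ be the nodes of $H_j$ in order and put
$z_0=\bot$.  The function $\varphi(l)=d_j(z_l)$ is strictly
increasing, so it suffices to show that $d_j(x)=\varphi(c_j(x))$ for
all $x$.  For $x=z_l$ this holds because $c_j(z_l)=l$.  For any other
node $x$, the pattern $T_x$ contains some pair $(i,j)$, and hence
$d_j(x)=\max_i d_j(x^i)$.  Since also $c_j(x)=\max_i c_j(x^i)$, the
claim follows by induction along $\leq$.  \qed
\end{proof}

\section{Merge Automata}
\label{sec:merge}
Let $w\in\Gamma^*$ have size $m$.  A \emph{schedule} for $w$ is a
sequence $\sigma=i_1\ldots i_m$ over $K$ in which each $i$ occurs once
for every item of list $i$.  Step $t$ of the schedule removes the
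first remaining item of list $i_t$.  At time $t$, meaning after $t$
steps, the first remaining item of each list is called a \emph{head},
and the other remaining items are \emph{waiting}.  The \emph{view}
$v_t$ is the restriction of $w$ to the heads at time $t$.  It is a
multilinear word that records the letters under the heads, their
relative order, and which lists are exhausted.

A \emph{merge automaton} is a tuple $A=(Q,E,Q_0,Q_f)$, where $Q$ is a
finite set of states and $Q_0,Q_f\subseteq Q$ are the sets of initial
and final states.  The set $E$ consists of edges $(q,v,i,q')$, where
$q,q'\in Q$, $v$ is a multilinear word, and $i$ lies in the support of
$v$.  A \emph{run} on $w$ consists of a schedule $i_1\ldots i_m$ and
states $q_0,\ldots,q_m$ such that $(q_{t-1},v_{t-1},i_t,q_t)\in E$ for
$1\leq t\leq m$.  It is \emph{accepting} if $q_0\in Q_0$ and
$q_m\in Q_f$.

Let $A(w,\sigma)$ be the number of accepting runs on $w$ with schedule
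$\sigma$.  The \emph{multiplicity} of $w$ is
$A(w)=\sum_\sigma A(w,\sigma)$, and we extend $A$ linearly to $\ZG$.
The automaton is \emph{deterministic} if it has one initial state and
at most one edge $(q,v,i,q')$ for each pair $(q,v)$.  In that case
every word has multiplicity $0$ or $1$.

\subsection{Multiplicity Equivalence}
Merge automata $A$ and $B$ over the same alphabets are
\emph{multiplicity equivalent} if $A(w)=B(w)$ for all $w\in\Gamma^*$.
For deterministic automata this is equality of the accepted languages.

\begin{theorem}
Multiplicity equivalence of merge automata is decidable, and for each
fixed $k$ it is decidable in deterministic polynomial time.  Two merge
automata with $n$ states in total that are not multiplicity equivalent
differ on a word of size at most $2^{O(k^3)}|\Sigma|^{k^2}n$.
\label{thm:main}
\end{theorem}

We will use the corresponding results for multitape automata.  By a
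\emph{$k$-tape automaton} we mean a nondeterministic finite automaton
in which each edge reads one letter from one of $k$ tapes.  Its
multiplicity $C(s)$ on a $k$-tuple of words $s$ is the number of paths
from an initial state to a final state that read exactly $s$.

\begin{theorem}
Let $C$ and $D$ be $k$-tape automata with $n$ states in total.
\begin{enumerate}
\item[(i)] If $C(s)=D(s)$ for all tuples $s$ of total length less than
  $n$, then $C(s)=D(s)$ for all $s$.
\item[(ii)] For fixed $k$, whether $C(s)=D(s)$ for all $s$ can be
  decided in deterministic polynomial time.
\end{enumerate}
\label{thm:multitape}
\end{theorem}
Part (i) is due to Harju and Karhum\"aki~\cite{HarjuK91}; we use the
formulation in~\cite{Worrell13}.  Part (ii)
is~\cite[Theorem~2]{ArvindCM24}.

\subsection{Cancellation of Runs}
Fix a heap $H$.  A \emph{selection} is a family $\vu=(u_x)_{x\in H}$
in which $u_x$ is a monomial of $p_x$.  Let $\sgn(\vu)\in\{1,-1\}$ be
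the product of the coefficients of the selected monomials, and let
$w_{\vu}$ be their concatenation in lexicographic order of clocks.
Then
\begin{gather}
 P_H=\sum_{\vu}\sgn(\vu)\,w_{\vu} \, .
\label{eq:expand}
\end{gather}

The items of $w_{\vu}$ can be identified with the pairs $(x,i)$ such
that $x\in H_i$, and list $i$ is then ordered like $H_i$.  So all the
words $w_{\vu}$ have the same schedules.  Moreover, for a given
schedule, whether an item is removed, a head or waiting at time $t$
does not depend on $\vu$.  Let $I_t(x)$ be the set of $i$ such that
$(x,i)$ is a head at time $t$, and call $x$ \emph{active} at time $t$
if $I_t(x)\neq\emptyset$.  The view of $w_{\vu}$ at time $t$ is
\begin{gather}
 v_t=\prod_{x}\,(u_x|I_t(x)) \, ,
\label{eq:view}
\end{gather}
where the product is over the active nodes in lexicographic order of
clocks.

Call a schedule \emph{tight} if, at all times, every node that has
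both a removed item and a waiting item is active.

\begin{proposition}
For every merge automaton $A$ and heap $H$,
\[ A(P_H)=\sum_{\sigma\ \mathrm{tight}}\ \sum_{\vu}
   \sgn(\vu)\,A(w_{\vu},\sigma) \, . \]
\label{prop:cancel}
\end{proposition}
\begin{proof}
By (\ref{eq:expand}) it suffices to show that the inner sum vanishes
when $\sigma$ is not tight.  In that case there are a node $x$ and a
time $t$ at which $x$ has a removed item and a waiting item but no
head.  Let $I$ be the set of $i$ such that $(x,i)$ has been removed by
time $t$.  Then $I$ splits $\supp p_x$.

An item that is waiting at time $t$ has never been a head, and a
removed item is never a head again.  Hence $I_s(x)\subseteq I$ for
$s\leq t$, while $I_s(x)\subseteq K\setminus I$ for $s\geq t$.  Fix
$u_y$ for all $y\neq x$.  By (\ref{eq:view}) the sequence of views,
and therefore $A(w_{\vu},\sigma)$, depends on $u_x$ only through
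$\Delta_I(u_x)$.  The signed sum over $u_x$ is thus the value of a
linear functional at $\Delta_I(p_x)$.  This is zero by
Proposition~\ref{prop:primitive}.  \qed
\end{proof}

\subsection{Decidability}
An \emph{execution} is a triple $(H,\vu,\sigma)$ consisting of a heap,
a selection and a tight schedule.  We now construct a finite graph
whose paths enumerate the executions.  Its vertices describe the
active nodes together with the relative order of their clocks.  The
idea of retaining only this relative order is familiar from the gossip
problem in distributed computing~\cite{MukundS97}.

A \emph{record} is a tuple $x=(p_x,u_x,T_x,I_x,R_x)$, where $p_x$ is a
block, $u_x$ is a monomial of $p_x$, $T_x$ is a pattern for $p_x$, and
$I_x$ and $R_x$ are disjoint subsets of $\supp p_x$.  The last two
components stand for the heads and the removed items.  A
\emph{snapshot} is a set of records whose sets $I_x$ are non-empty and
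pairwise disjoint, equipped with total preorders
$\preceq_1,\ldots,\preceq_k$ such that no two distinct records are
tied in all of them.  These preorders determine a lexicographic order
on the records.  The \emph{view} of the snapshot is the concatenation
of the words $u_x|I_x$ in that order.

There are at most $2^{O(k^2)}|\Sigma|^k$ records, and a snapshot
contains at most $k$ of them.  So the number $N$ of snapshots
satisfies
\begin{gather}
 N\leq 2^{O(k^3)}|\Sigma|^{k^2} \, .
\label{eq:count}
\end{gather}

Mirroring (\ref{eq:local}), we say that a record $x$ \emph{follows $y$
on list $i$} if, for every $j$, the elements $x$ and $y$ are tied in
$\preceq_j$ when $(i,j)\in T_x$, and $y\prec_j x$ otherwise.  A
snapshot is \emph{initial} if all its sets $R_x$ are empty and its
preorders can be extended to an additional element $\bot$ so that each
record $x$ follows $\bot$ on every list in $I_x$.

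Let $S$ be a snapshot and let $y$ be a record of $S$ with $i\in I_y$.
There is a \emph{move} $S\xrightarrow{i}S'$ to each snapshot $S'$ that
can be obtained from $S$ as follows.
\begin{enumerate}
\item Transfer $i$ from $I_y$ to $R_y$.
\item Do one of the following:
  \begin{enumerate}
  \item nothing;
  \item choose a record $x$ with $i\in\supp p_x\setminus(I_x\cup R_x)$
    that follows $y$ on list $i$, and add $i$ to $I_x$;
  \item add a new record $x$ with $I_x=\{i\}$ and $R_x=\emptyset$,
    extending the preorders so that $x$ follows $y$ on list $i$.
  \end{enumerate}
\item If $I_y$ is now empty, require that $R_y=\supp p_y$ and delete
  $y$.
\end{enumerate}
The move \emph{reads} the letter $p_y\in\mathcal{B}$ from tape $i$.
Its \emph{sign} is the coefficient of $u_y$ in $p_y$ if $y$ is
deleted, and is $1$ otherwise.  A \emph{complete path} is a sequence
of moves from an initial snapshot to the empty snapshot.

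An execution $(H,\vu,\sigma)$ determines a snapshot $S_t$ at each time
$t$.  It has one record for each active node $x$, consisting of $p_x$,
$u_x$, the clock pattern of $x$, and the sets of indices of the heads
and of the removed items of $x$.  The preorder $\preceq_j$ is induced
by $c_j$.

\begin{proposition}
The map that sends $(H,\vu,i_1\ldots i_m)$ to
$S_0\xrightarrow{i_1}S_1\cdots\xrightarrow{i_m}S_m$ is a bijection
from executions to complete paths.  The path reads $\pi(H)$, the
product of its signs is $\sgn(\vu)$, and the view of $S_t$ is the view
of $w_{\vu}$ at time $t$.
\label{prop:paths}
\end{proposition}

The main point is that the preorders along a complete path can be
realised by rational numbers, after which Proposition~\ref{prop:clock}
forces them to agree with the clocks.  The full proof is in
Appendix~\ref{sec:appendix}.

\begin{proof}[of Theorem~\ref{thm:main}]
Given a merge automaton $A=(Q,E,Q_0,Q_f)$, we define two $k$-tape
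automata $A^+$ and $A^-$ with alphabet $\mathcal{B}$ on each tape.
Their states are the triples $(q,S,\epsilon)$ with $q\in Q$, $S$ a
snapshot and $\epsilon\in\{1,-1\}$.  Suppose that $S$ has view $v$,
that $(q,v,i,q')\in E$, and that $S\xrightarrow{i}S'$ is a move with
sign $\epsilon'$.  Then there is an edge from $(q,S,\epsilon)$ to
$(q',S',\epsilon\epsilon')$ that reads what the move reads.  The
initial states are the $(q,S,1)$ with $q\in Q_0$ and $S$ initial.  The
final states of $A^{\pm}$ are the $(q,\emptyset,\pm1)$ with
$q\in Q_f$.

By Proposition~\ref{prop:paths}, the accepting paths of $A^{\pm}$ that
read $s$ correspond bijectively to the following pairs: an execution
$(H,\vu,\sigma)$ with $\pi(H)=s$ and $\sgn(\vu)=\pm1$, together with
an accepting run of $A$ on $w_{\vu}$ with schedule $\sigma$.  Since
$\pi$ is injective, Proposition~\ref{prop:cancel} gives
\begin{gather}
 A^+(s)-A^-(s)=
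 \begin{cases}
   A(P_H) & \mbox{if $s=\pi(H)$ for a heap $H$,}\\
   0      & \mbox{if there is no such heap.}
 \end{cases}
\label{eq:reduction}
\end{gather}

Now let $A$ and $B$ be merge automata with $n$ states in total.  Let
$C$ be the disjoint union of $A^+$ and $B^-$, and let $D$ be the
disjoint union of $A^-$ and $B^+$.  By (\ref{eq:reduction}), $C$ and
$D$ are multiplicity equivalent if and only if $A(P_H)=B(P_H)$ for all
heaps $H$.  By Proposition~\ref{prop:span}, this holds if and only if
$A$ and $B$ are multiplicity equivalent.  The automata $C$ and $D$ can
be constructed effectively, and by (\ref{eq:count}) in polynomial time
if $k$ is fixed.  The algorithmic claims thus follow from
Theorem~\ref{thm:multitape}.

Finally, $C$ and $D$ have $4nN$ states in total.  If $A$ and $B$ are
not multiplicity equivalent then Theorem~\ref{thm:multitape}(i) and
(\ref{eq:reduction}) provide a heap $H$ of size less than $4nN$ with
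$A(P_H)\neq B(P_H)$.  By (\ref{eq:expand}), $A$ and $B$ differ on some
word $w_{\vu}$, and this word has the same size as $H$.  \qed
\end{proof}

\begin{remark}
A merge automaton whose edges ignore the relative order of the heads
is essentially a multitape automaton, so Theorem~\ref{thm:main}
extends the decidability result of~\cite{HarjuK91}.  It is essential
that the automata be compared on all of $\Gamma^*$.  To see this, let
$\Sigma_2$ be a copy of $\Sigma_1$ and consider only those words in
which every event pairs a letter with its copy.  On these words a
deterministic merge automaton can simulate a deterministic one-way
two-head automaton, and so can check solutions of Post's
correspondence problem.  Equivalence relative to a regular set of
inputs is therefore undecidable.
\end{remark}

\subsection{Translucent Letters}
A \emph{deterministic finite automaton with translucent
letters}~\cite{NagyO11} has a finite set of states, an initial state,
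a set of final states, a partial transition function $\delta$, and a
set $\tau(q)\subseteq\Sigma$ for each state $q$.  Suppose that it is
in state $q$ and that its tape holds $uav$, with $u\in\tau(q)^*$ and
$a\in\Sigma\setminus\tau(q)$.  It then enters state $\delta(q,a)$ with
$uv$ on the tape, rejecting if $\delta(q,a)$ is undefined.  If the
tape holds a word in $\tau(q)^*$ then the automaton halts, and accepts
if $q$ is final.  In a \emph{repetitive} automaton~\cite{MrazO24} each
state prescribes one of three actions for the latter case: accept,
reject, or continue in a specified state with the tape unchanged.

\begin{theorem}
Language equivalence is decidable for deterministic finite automata
with translucent letters, repetitive or not.  Two inequivalent
automata with $n$ states in total over a $k$-letter alphabet differ on
a word of length at most $2^{O(k^3)}n$.  The problem is in
\textbf{co-NEXPTIME}, and for each fixed alphabet it is in
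deterministic polynomial time.
\label{thm:translucent}
\end{theorem}
\begin{proof}
Let $\Sigma=\{a_1,\ldots,a_k\}$ and put $\Sigma_i=\{a_i\}$.  Let
$h:\Gamma^*\to\Sigma^*$ be the morphism that writes out each event in
order of increasing index.  Then $h$ is surjective, maps words of size
$m$ to words of length $m$, and commutes with deleting items.  Given a
deterministic repetitive automaton $M$, we construct a deterministic
merge automaton $A_M$ that accepts $h^{-1}(L(M))$.

Let $w\in\Gamma^*$ be non-empty and let $v$ be its restriction to the
first item of each list.  Then $h(v)$ consists of the first
occurrences of the letters in $h(w)$, in their order in $h(w)$.
Starting from any state, $M$ therefore behaves identically on $h(v)$
and on $h(w)$ up to and including its first deletion.  Moreover it can
only delete the first occurrence of a letter.

The states of $A_M$ are those of $M$, with the same initial state,
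together with a new state $\top$.  For each state $q$ of $M$ and each
non-empty multilinear word $v$, run $M$ from $q$ on $h(v)$ until it
deletes a letter, halts, or repeats a state without having deleted
anything.  If it deletes $a_i$ and enters $q'$, add the edge
$(q,v,i,q')$.  If it accepts without a deletion, add the edge
$(q,v,i_v,\top)$, where $i_v$ is the least index in the support of
$v$.  Otherwise $M$ rejects or loops, and no edge is added.  Also add
all the edges $(\top,v,i_v,\top)$.  The final states are $\top$ and
the states from which $M$ accepts the empty tape.  By induction on the
size of $w$, the automaton $A_M$ accepts $w$ from a state $q$ of $M$
if and only if $M$ accepts $h(w)$ from $q$.

Since $h$ is surjective, $M$ and $M'$ are equivalent if and only if
$A_M$ and $A_{M'}$ are.  For fixed $k$ the construction takes
polynomial time.  Theorem~\ref{thm:main}, with $|\Sigma|=k$, now gives
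decidability, the length bound and the polynomial-time bound.  For the
\textbf{co-NEXPTIME} bound, guess a word within the length bound and
simulate both automata on it.  \qed
\end{proof}

\section{Conclusion}
We have shown that equivalence is decidable for deterministic automata
with translucent letters, and that multiplicity equivalence is
decidable for automata that compare keys while traversing sorted
lists.  Both problems are in polynomial time when the number of heads
is fixed.  We do not know their exact complexity when that number is
part of the input.  Our argument also does not cover the non-returning
automata of~\cite{MrazO23}, for which emptiness was recently shown to
be decidable~\cite{KutribMW26}.  Such an automaton may delete the
occurrences of a single letter out of order, over an unbounded number
of sweeps.

\appendix
\section{Proof of Proposition~\ref{prop:paths}}
\label{sec:appendix}

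We first observe that a move $S\xrightarrow{i}S'$ determines how it
was made.  The record $y$ is the only one in $S$ with $i\in I_y$.
Alternative (a) was taken if no record $x$ of $S'$ has $i\in I_x$,
alternative (c) if some record has $I_x=\{i\}$, and alternative (b)
otherwise.  Every record $z$ of $S$ that survives the move has an
index other than $i$ in $I_z$, and this index identifies the
corresponding record of $S'$.  Records can thus be traced
unambiguously along a path.

\begin{lemma}
The snapshots of an execution $(H,\vu,\sigma)$ form a complete path.
This path reads $\pi(H)$, the product of its signs is $\sgn(\vu)$, and
its views are those of $w_{\vu}$ under $\sigma$.
\label{lem:forward}
\end{lemma}
\begin{proof}
Each $S_t$ is a snapshot, because a list has at most one head and
distinct nodes have distinct clocks.  At time $0$ nothing has been
removed and the heads are the items $(x,i)$ with $x^i=\bot$.  Since
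$c$ satisfies the clock patterns, $S_0$ is initial.  At the end there
are no heads, so the last snapshot is empty.

Suppose that step $t+1$ removes $(y,i)$.  If $y$ is the last node of
$H_i$ then we take alternative (a).  Otherwise let $x$ be the node
with $x^i=y$.  The item $(x,i)$ is waiting at time $t$ and is a head
at time $t+1$, and $x$ follows $y$ on list $i$ in the preorders
induced by $c$.  If $x$ is active at time $t$ then we take alternative
(b).  If not, then by tightness $x$ has no removed item, and we take
alternative (c).  Finally, if $y$ is inactive at time $t+1$ then by
tightness all its items have been removed, as the last part of a move
requires.  Hence $S_t\xrightarrow{i}S_{t+1}$.

The moves on list $i$ read the blocks of the nodes of $H_i$ in order,
so the path reads $\pi(H)$.  The record of a node is deleted exactly
once, when its last item is removed, so the product of the signs is
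$\sgn(\vu)$.  The assertion about views is (\ref{eq:view}).  \qed
\end{proof}

\begin{lemma}
Every complete path arises from exactly one execution.
\label{lem:backward}
\end{lemma}
\begin{proof}
Let $S_0\xrightarrow{i_1}\cdots\xrightarrow{i_m}S_m$ be a complete
path.  Create one node for each record of $S_0$ and one for each use
of alternative (c), and trace the associated record along the path.
The components $p_x$, $u_x$ and $T_x$ never change, so they equip each
node $x$ with a block, a monomial and a pattern.

Since $S_m$ is empty, every record is eventually deleted, and at that
point $R_x=\supp p_x$.  Thus each $i\in\supp p_x$ enters $I_x$ exactly
once and later passes to $R_x$ for good.  At any time at most one
record has $i\in I_x$.  After time $0$, the index $i$ can enter a set
$I_x$ only in a move in which it leaves another set $I_y$.  So the
nodes whose supports contain $i$ hold this index one after another,
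without gaps, starting at time $0$.  Order them accordingly.  We
obtain a preheap $H$ in which $x^i=\bot$ if $i\in I_x$ at time $0$,
and otherwise $x^i$ is the node $y$ of the move in which $i$ enters
$I_x$.

Next we construct $d:H\cup\{\bot\}\to\mathbb{Q}^k$ such that $d_j$
induces $\preceq_j$ on every snapshot of the path.  Start with
rational values that realise the extended preorders on
$S_0\cup\{\bot\}$ from the definition of an initial snapshot.  Then
proceed along the path.  When alternative (c) adds a node $x$, it
extends each preorder of the current snapshot by one element.  Since
$\mathbb{Q}$ is dense and has no endpoints, we can choose $d_j(x)$ to
realise this extension without changing any earlier value.  All other
parts of a move only preserve or restrict the preorders.

Whenever $i$ enters $I_x$, at time $0$ or later, $x$ is required to
follow $x^i$ on list $i$.  Hence $d$ satisfies the patterns $(T_x)$.
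By Proposition~\ref{prop:clock}, $H$ is a heap, the $T_x$ are its
clock patterns, and the preorders of every snapshot on the path are
induced by its clocks.

Put $\vu=(u_x)$ and $\sigma=i_1\ldots i_m$.  There is one move on list
$i$ for each node of $H_i$, so $\sigma$ is a schedule for $w_{\vu}$.
By the definition of the orders on the sets $H_i$, while the record of
$x$ is present its sets $I_x$ and $R_x$ describe exactly the heads and
the removed items of $x$.  Before the record is created all items of
$x$ are waiting, and after it is deleted all have been removed.  Thus
the active nodes at time $t$ are those with records in $S_t$, and
$\sigma$ is tight.  So $(H,\vu,\sigma)$ is an execution that gives
rise to the path.

For uniqueness, consider any execution.  By tightness, each of its
nodes is active from the time that one of its items first becomes a
head until its last item is removed.  Tracing records along the
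associated path therefore recovers each node exactly once, with its
block and its selected monomial.  The order in which the nodes hold an
index $i$ is the order of $H_i$, and the schedule is the sequence of
indices of the moves.  The execution is thus determined by its path.
\qed
\end{proof}

Lemmas~\ref{lem:forward} and~\ref{lem:backward} together prove
Proposition~\ref{prop:paths}.

\end{document}
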